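# Associative conformal algebras of subquadratic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finitely generated associative conformal algebra grows either at most linearly or at least quadratically. In the first case it has a largest nilpotent ideal, and we determine the structure of the quotient. No unit, idempotent or simplicity is assumed. We also prove conformal analogues of the theorems of Razmyslov–Kemer–Braun and Posner, which need no growth assumption.

## 1. Introduction

### Notation

Throughout, $k$ is an algebraically closed field of characteristic $0$. Algebras are associative and need not have a unit.

A *conformal algebra* is a $k[\partial]$-module $C$ with a bilinear product $a_\lambda b=\sum_j \frac{\lambda^j}{j!}a_{(j)}b\in C[\lambda]$ such that
$$(\partial a)_\lambda b=-\lambda\,a_\lambda b,\qquad a_\lambda(\partial b)=(\partial+\lambda)\,a_\lambda b,\qquad a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}c .$$
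For submodules $Y,Y'$, let $YY'$ be the span of the coefficients of all $y_\lambda y'$. This product of submodules is associative. It defines nilpotent ideals and prime, semiprime and simple algebras in the usual way.

If a finite set $X$ generates $C$, put
$$U=k[\partial]X,\qquad C_r=U+\dots+U^r,\qquad g_C(r)=\operatorname{rank}_{k[\partial]}C_r .$$
Then $\operatorname{GKdim}C=\limsup_r \log(1+g_C(r))/\log r$. We call $C$ *PI* if the ordinary algebra $C/\partial C$, with product $a_{(0)}b$, satisfies a polynomial identity.

There are two basic families of examples.

* For an algebra $A$, the current algebra is $\operatorname{Cur}A=A[\partial]$, with $a_\lambda b=a(-\lambda)b(\partial+\lambda)$.
* For a commutative unital $k$-algebra $B$, put $\operatorname{Cend}_n(B)=M_n(B[x,y])$, with
$$\partial=x-y,\qquad a_\lambda b=a(x,x+\lambda)\,b(x+\lambda,y).$$

For a field $L\supseteq k$, $\operatorname{Cend}_n(L)$ is the algebra of conformal endomorphisms of $L[x]^n$. It contains the simple conformal $L$-algebras
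$$\operatorname{Cur}_n(L)=M_n(L[x-y]),\qquad \operatorname{Cend}_{n,Q}(L)=M_n(L[x,y])\,Q(y),$$
where $Q\in M_n(L[y])$ and $\det Q\ne0$. We omit $L$ when $L=k$. The algebras $\operatorname{Cend}_{n,Q}$ are finitely generated and have linear growth [BKL, K2].

### Previous results

Retakh [R1] proved that a finitely generated simple *unital* conformal algebra of GK dimension $1$ is isomorphic to some $\operatorname{Cend}_n$. Zelmanov [Z] treated simple algebras containing an idempotent. The strongest results known to me are the following.

* Kolesnikov [K2]: every finitely generated *simple* conformal algebra of GK dimension $1$ is isomorphic to some $\operatorname{Cend}_{n,Q}$.
* Retakh [R2]: a finitely generated *unital* prime conformal algebra of GK dimension $1$ is $\operatorname{Cend}_n$ or a subalgebra of a current algebra. A unital semiprime one embeds in the direct sum of some $\operatorname{Cend}_n$ and a current algebra.
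* Kolesnikov [K1]: the structure theory of conformal algebras *with a finite faithful representation*, recalled in (F7) below.

Finitely generated algebras of linear growth need not have a finite faithful representation, and need not embed in a unital algebra [K3]. These results therefore do not cover the general case.

### New results

**Theorem A.** *Let $C$ be a finitely generated conformal algebra. Then one of the following holds:*

* *$g_C(r)=O(r)$ and $C$ is PI;*
* *there is $c>0$ such that $g_C(r)\ge cr^2$ for all $r\geq 1$.*

*In particular, $\operatorname{GKdim}C$ never lies strictly between $1$ and $2$.*

**Theorem B.** *Let $C$ be a finitely generated PI conformal algebra. Then $C$ has a largest nilpotent ideal $\operatorname{Rad}C$, and it is a finite intersection of prime ideals.*

*If $C$ is prime, then $\operatorname{GKdim}C$ is an integer and, up to isomorphism, one of the following holds.*

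1. *$\operatorname{Cur}I\subseteq C\subseteq\operatorname{Cur}A$. Here $A$ is a finitely generated prime PI algebra spanned by the coefficients of the elements of $C$, $I$ is a nonzero ideal of $A$, and $\operatorname{GKdim}C=\operatorname{GKdim}A$.*
2. *$C\subseteq \operatorname{Cend}_{n,Q}(L)=LC$ for an algebraically closed field $L\supseteq k$, and $\operatorname{GKdim}C=1+\operatorname{trdeg}_kL$.*

Call a conformal subalgebra $C'\subseteq\operatorname{Cur}A$ *almost current* if:

* $A$ is a finitely generated semiprime algebra, possibly zero, with $\operatorname{GKdim}A\le1$;
* the coefficients of the elements of $C'$ span $A$;
* $I=C'\cap A$ is an ideal of $A$ of finite codimension with zero annihilator.

Thus $C'$ is the preimage in $\operatorname{Cur}A$ of a subalgebra of the finite-rank algebra $\operatorname{Cur}(A/I)$.

**Theorem C.** *Let $C$ be any finitely generated conformal algebra with $\operatorname{GKdim}C<2$.*

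(a) *$C$ has a largest nilpotent ideal $\operatorname{Rad}C$, and*
$$C/\operatorname{Rad}C\;\cong\;\operatorname{Cend}_{n_1,Q_1}\oplus\dots\oplus\operatorname{Cend}_{n_s,Q_s}\oplus C',$$
*where $s\ge0$ and $C'\subseteq \operatorname{Cur}A$ is almost current.*

(b) *Conversely, every such sum is finitely generated and semiprime, of GK dimension at most $1$. The prime algebras among them are the $\operatorname{Cend}_{n,Q}$ and the almost current algebras with $A$ prime.*

(c) *The summands are unique. Every isomorphism between almost current algebras $C'\subseteq\operatorname{Cur}A$ and $C''\subseteq\operatorname{Cur}A'$ is induced by an algebra isomorphism $A\to A'$.*

**Corollary D.** *For a finitely generated simple conformal algebra $C$, the following are equivalent:*

(i) *$\liminf_r g_C(r)/r^2=0$;*

(ii) *$C$ is PI;*

(iii) *$C\cong\operatorname{Cur}_n$ or $C\cong\operatorname{Cend}_{n,Q}$.*

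To my knowledge, Theorems A–C and the implication (ii)⇒(iii) are new. Corollary D contains the main theorems of [R1] and [K2]. Our proofs use [K1], but not those two classification theorems.

The main idea is to attach to $C$ an ordinary finitely generated algebra $R$ with the same growth, using Lagrange interpolation. The construction resembles the smash product of a graded ring [CM]. Finite-dimensional representations of $R$ then induce finite conformal representations of $C$.

## 2. Results used

The following facts hold over any field unless stated otherwise. Their non-unital versions follow by adjoining a unit.

**(F1)** (Bergman; see [KL, Lemma 2.4 and the proof of Theorem 2.5].) Let $R$ be generated by a finite-dimensional subspace $W$, and put $g_R(r)=\dim(W+\dots+W^r)$. Then either $g_R(r)=O(r)$, or $g_R(r)\ge r^2/2$ for all $r$.

**(F2)** [SSW] A finitely generated algebra of GK dimension at most $1$ is PI.

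**(F3)** [BC, BGR] An algebra graded by a finite group is PI if its identity component is PI.

**(F4)** A finitely generated PI algebra over a field $K$ has a $K$-homomorphism with nilpotent kernel to $M_m(L)$, for some $m$ and some algebraically closed $L\supseteq K$. Indeed, its radical is nilpotent by the Razmyslov–Kemer–Braun theorem [Br]. It has finitely many minimal primes, and Posner's theorem applies to each prime quotient [Ro].

**(F5)** (Posner–Rowen [Ro].) Let $\Omega\supseteq k$ be a field and $A\subseteq M_n(\Omega)$ a $k$-subalgebra with $\Omega A=M_n(\Omega)$. Then $A$ is prime and its centre $Z=A\cap\Omega$ is nonzero. If $F$ is the fraction field of $Z$, then $D=FA$ is central simple over $F$ and $\Omega\otimes_FD=M_n(\Omega)$. In particular, $\operatorname{tr}D\subseteq F$.

**(F6)** In a finitely generated prime algebra of GK dimension at most $1$, every nonzero ideal has finite codimension. Indeed, by (F2) and the Posner–Rowen theorem the ideal contains a regular element, so [KL, Proposition 3.15] applies.

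**(F7)** (Kolesnikov [K1, §5.5].) Let $L$ be algebraically closed of characteristic $0$. Every conformal $L$-subalgebra of $\operatorname{Cend}_n(L)$ has a nilpotent ideal whose quotient is a finite direct sum of algebras of the form $\operatorname{Cur}_m(L)$ or $\operatorname{Cend}_{m,Q}(L)$.

We also use the standard fact that $C$ annihilates the torsion of any conformal module. If $f(\partial)v=0$ with $f\neq 0$, then $f(\partial+\lambda)a_\lambda v=0$, and the leading coefficient in $\lambda$ gives $a_\lambda v=0$. Similarly, the torsion submodule $T$ of $C$ satisfies $CT=TC=0$.

## 3. An ordinary algebra with the same growth

Let $\Lambda$ be a commutative unital $k$-algebra. For $\alpha,\beta\in\Lambda$, put
$$C_\Lambda(\alpha,\beta)=(\Lambda\otimes C)/(\partial-\alpha+\beta)(\Lambda\otimes C).$$
Write $a(\alpha,\beta)$ for the class of $a$. For a submodule $Y\subseteq C$, write $Y_\Lambda(\alpha,\beta)$ for the $\Lambda$-span of the classes of its elements. Define
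$$a(\alpha,\beta)\,b(\beta,\gamma)=(a_{\beta-\alpha}b)(\alpha,\gamma). \tag{1}$$
The first two axioms of a conformal algebra show that (1) is well defined. The third shows that it is associative. The construction is functorial in $\Lambda$.

Now let $C$ be generated by a finite set $X$. Choose $N\ge2$ such that $\deg_\lambda a_\lambda b<N$ for all $a,b\in X$. Put
$$K=k(t),\qquad S=\{0,t,\dots,(N-1)t\}\subset K .$$

**Lemma 1.** *Let $\Lambda$ be a commutative unital $K$-algebra, and let $\alpha,\beta\in\Lambda$. Then $(U^r)_\Lambda(\alpha,\beta)$ is spanned over $\Lambda$ by the products*
$$a_1(\alpha,s_1)\,a_2(s_1,s_2)\cdots a_r(s_{r-1},\beta),\qquad a_i\in X,\quad s_i\in S. \tag{2}$$

*Proof.* By induction on $r$, the module $U^r$ is spanned over $k[\partial]$ by the coefficients of the polynomials
$$w(\mu_1,\dots,\mu_{r-1})=(\cdots((a_1)_{\mu_1}a_2)_{\mu_2}\cdots)_{\mu_{r-1}}a_r,\qquad a_i\in X.$$
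Each $w$ has degree less than $N$ in every $\mu_i$. For $i=1$ this is the choice of $N$. For $i>1$ it follows from
$$(u_{\mu_{i-1}}a_i)_{\mu_i}a_{i+1}=u_{\mu_{i-1}}\big((a_i)_{\mu_i-\mu_{i-1}}a_{i+1}\big).$$

By (1), the product (2) is the class of $w(s_1-\alpha,\dots,s_{r-1}-\alpha)$. The Vandermonde determinant of the $N$ points $s-\alpha$, $s\in S$, is a nonzero element of $K$. Interpolating in each variable shows that these values of $w$ have the same $\Lambda$-span as its coefficients. Finally, $\partial$ acts on $C_\Lambda(\alpha,\beta)$ as the scalar $\alpha-\beta$. ∎

Define the $K$-algebra
$$R=\bigoplus_{\alpha,\beta\in S}C_K(\alpha,\beta).$$
Its product is (1) when the inner indices agree, and zero otherwise. For a submodule $Y\subseteq C$, put $R(Y)=\bigoplus_{\alpha,\beta\in S} Y_K(\alpha,\beta)$.

By Lemma 1, the finite-dimensional space $W=R(U)$ satisfies $W^r=R(U^r)$. Hence $W$ generates $R$, and $g_R(r)=\dim_KR(C_r)$.

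**Proposition 2.** *The algebra $R$ is PI if and only if $C$ is PI. If $C$ is torsion-free, then*
$$g_C(r)\le g_R(r)\le N^2g_C(r).$$

*Proof.* Each subalgebra $C_K(\alpha,\alpha)$ is isomorphic to $K\otimes(C/\partial C)$. Grade $R$ by $\mathbb Z/N$, giving $C_K(it,jt)$ degree $i-j$. The identity component is the direct sum of these subalgebras. The first assertion now follows from (F3).

If $C$ is torsion-free, then $C_r$ is free of rank $g_C(r)$. So each of the $N^2$ components of $R(C_r)$ has dimension at most $g_C(r)$. Moreover,
$$C_K(t,0)\cong k(\partial)\otimes_{k[\partial]}C . \tag{3}$$
Hence the $(t,0)$ component of $R(C_r)$ has dimension exactly $g_C(r)$. ∎

**Proof of Theorem A.** Let $T$ be the torsion of $C$. Then $g_{C/T}=g_C$. If $f$ is an identity of $C/(T+\partial C)$, then $fz$ is an identity of $C/\partial C$, where $z$ is a new variable. We may therefore assume that $T=0$.

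Apply (F1) to $R$. If $g_R(r)=O(r)$, then $g_C(r)=O(r)$, and $C$ is PI by (F2) and Proposition 2. Otherwise $g_C(r)\ge r^2/(2N^2)$ for all $r$. ∎

Nilpotency also passes from $R$ to $C$.

**Lemma 3.** *If $J$ is an ideal of $C$ and $R(J)^p=0$, then $J^{3p-1}=0$.*

*Proof.* Over an infinite field, the values and the coefficients of a polynomial have the same span. So for submodules $Y,Y'$ and all $\alpha,\beta\in K$,
$$(YY')_K(\alpha,\beta)=\sum_{\gamma\in K}Y_K(\alpha,\gamma)\,Y'_K(\gamma,\beta).$$
Since $C^2=\sum_{r\ge2}U^r$, Lemma 1 gives, for all $\gamma,\delta\in K$,
$$(C^2)_K(\gamma,\delta)=\sum_{s\in S}C_K(\gamma,s)\,C_K(s,\delta).$$
Combining these formulas, we obtain
$$(YC^2Y')_K(\alpha,\beta)\subseteq\sum_{s\in S}(YC)_K(\alpha,s)\,(CY')_K(s,\beta).$$
Thus $R(YC^2Y')\subseteq R(Y)R(Y')$ for ideals $Y,Y'$.

By induction, $R(J^{3p-2})\subseteq R(J)^p=0$. By (3), $J^{3p-2}$ is a torsion module, so $J^{3p-1}=0$. ∎

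## 4. Finite representations and the radical

**Proposition 4.** *A finitely generated PI conformal algebra $C$ has a homomorphism $\pi:C\to\operatorname{Cend}_n(L)$ with nilpotent kernel, for some $n$ and some algebraically closed $L\supseteq k$.*

*Proof.* By Proposition 2 and (F4), there is a $K$-homomorphism $\rho:R\to M_m(L)$ with nilpotent kernel. We induce a conformal module from it.

Put
$$M=\bigoplus_{\beta\in S}C_{K[x]}(x,\beta).$$
Formula (1) makes $M$ a right $R$-module, and this action is $K[x]$-linear.

The map $a\mapsto a(x,\beta)$ identifies $K\otimes C$ with $C_{K[x]}(x,\beta)$, with $x$ acting as $\partial+\beta$. Hence the rule
$$c_\lambda\big(a(x,\beta)\big)=(c_\lambda a)(x,\beta)\qquad(c\in C,\ a\in K\otimes C)$$
makes $M$ a left conformal $C$-module with translation operator $x$. In particular, $c_\lambda(xv)=(x+\lambda)c_\lambda v$.

The two actions commute:
$$\begin{aligned}
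c_\lambda\big(a(x,\beta)\,b(\beta,\gamma)\big)
&=c_\lambda\sum_j\frac{(\beta-x)^j}{j!}\,(a_{(j)}b)(x,\gamma)\\
&=\big(c_\lambda(a_\mu b)\big)(x,\gamma)\Big|_{\mu=\beta-x-\lambda}\\
&=(c_\lambda a)(x,\beta)\,b(\beta,\gamma).
\end{aligned}$$
So $V=M\otimes_RL^m$ is an $L[x]$-module with an $L$-linear conformal action of $C$.

Apply Lemma 1 with $\Lambda=K[x]$ and $\alpha=x$. It shows that $V$ is generated over $L[x]$ by the finitely many elements $a(x,s)\otimes e_i$, where $a\in X$, $s\in S$, and $e_1,\dots,e_m$ is a basis of $L^m$.

Let $J=\{c\in C: c_\lambda V=0\}$, an ideal of $C$. We show that $J$ is nilpotent. For $\alpha\in S$, the specialization $x\mapsto\alpha$ is a homomorphism of right $R$-modules $M\to R$. It induces a map
$$V\to L^m,\qquad a(x,\gamma)\otimes e\mapsto\rho(a(\alpha,\gamma))\,e.$$
For $c\in J$, $a\in C$ and $\beta,\gamma\in S$, we have $(c_{\beta-\alpha}a)(x,\gamma)\otimes e=0$ for all $e$. Applying the map gives $\rho\big(c(\alpha,\beta)a(\beta,\gamma)\big)=0$. Thus $R(J)R\subseteq\ker\rho$, so $R(J)$ is nilpotent. By Lemma 3, so is $J$.

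The quotient of $V$ by its $L[x]$-torsion is free of finite rank $n$. The action on it gives $\pi:C\to\operatorname{Cend}_n(L)$, where $\operatorname{Cend}_0(L)=0$. Since $C$ annihilates the torsion of $V$, we have $(\ker\pi)^2\subseteq J$. Hence $\ker\pi$ is nilpotent. ∎

**Proof of the first assertion of Theorem B.** Apply (F7) to $L\pi(C)$. We obtain finitely many homomorphisms $\pi_i:C\to\mathcal S_i$, where each $\mathcal S_i=L\pi_i(C)$ has the form $\operatorname{Cur}_{m}(L)$ or $\operatorname{Cend}_{m,Q}(L)$. The intersection of their kernels $P_i$ is nilpotent.

If $Y,Y'$ are nonzero ideals of $\pi_i(C)$, then $LY=LY'=\mathcal S_i$ by simplicity. So $YY'\ne0$, and each $P_i$ is prime. Every nilpotent ideal therefore lies in $\bigcap_iP_i$, which is the required ideal $\operatorname{Rad}C$. ∎

Let $L$ be algebraically closed. Call an embedding $C\subseteq\operatorname{Cend}_n(L)$ *dense* if $LC$ equals $\operatorname{Cur}_n(L)$ or some $\operatorname{Cend}_{n,Q}(L)$. When $C$ is prime, some $P_i$ in the preceding proof is zero. That proof therefore also gives:

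$(*)$ *If a prime conformal algebra has a homomorphism to $\operatorname{Cend}_m(L)$ with nilpotent kernel, then it has a dense embedding over the same algebraically closed field $L$.*

## 5. Prime algebras

We begin with subalgebras of current algebras. In a current algebra,
$$a(\alpha)\,b(\beta)=(a_{-\alpha}b)(\alpha+\beta)\qquad(\alpha,\beta\in k).$$
Hence the coefficients of the elements of a conformal subalgebra $C$ span an ordinary algebra $A$. Likewise, the coefficients of the elements of an ideal of $C$ span an ideal of $A$. If $X$ generates $C$, then the coefficients of the elements of $X$ generate $A$.

**Lemma 5.** *Let $C\subseteq\operatorname{Cur}A$ be a subalgebra whose coefficients span $A$, and let $J$ be an ideal of $C$. Then $J\cap A$ is an ideal of $A$. If $J\neq0$ and $C\cap A$ has zero left annihilator in $A$, then $J\cap A\ne0$.*

*Proof.* Let $u\in J\cap A$ and $c=\sum c_j\partial^j\in C$. From $c_\lambda u=c(-\lambda)u$ we get $c_ju\in J$. Also $u\,c(\partial+\lambda)=u_\lambda c\in J[\lambda]$. As $J$ is a $k[\partial]$-module, we may replace $\lambda$ by $\lambda-\partial$, which gives $uc_j\in J$. So $J\cap A$ is an ideal.

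If instead $c\in J$ and $u\in C\cap A$, the first formula gives $c_ju\in J\cap A$. This proves the last assertion. ∎

**Proof of the rest of Theorem B.** Let $C$ be finitely generated, prime and PI. By Proposition 4, it embeds in some $\operatorname{Cend}_n(L)$. Its generators involve only finitely many elements of $L$. By $(*)$, it therefore has a dense embedding over a field of finite transcendence degree.

Choose a dense embedding $C\subseteq\operatorname{Cend}_n(L)$ with $d=\operatorname{trdeg}_kL$ minimal. Put
$$(\varepsilon,\Omega)=\begin{cases}(0,\,L)&\text{if }LC=\operatorname{Cur}_n(L),\\ (1,\,L(x))&\text{if }LC=\operatorname{Cend}_{n,Q}(L).\end{cases}$$
In this proof, an expression such as $a(x,x+\alpha)$ denotes substitution in the matrix $a(x,y)$.

*Step 1: the centre.* For $\alpha\in k$, let $\tau_\alpha$ be the shift $x\mapsto x+\alpha$, and put
$$A_\alpha=\{a(x,x+\alpha):a\in C\}\subseteq M_n(\Omega).$$
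Density and the formula for $a_\alpha b$ give
$$\Omega A_\alpha=M_n(\Omega),\qquad A_\alpha\,\tau_\alpha(A_\beta)\subseteq A_{\alpha+\beta}. \tag{4}$$
Apply (F5) to $A_0$. We obtain its centre $Z$, the fraction field $F\subseteq \Omega$ of $Z$, and $D=FA_0$.

Suppose $z_1,\dots,z_l\in Z$ are algebraically independent over $k$. Choose $q$ such that they lie in the image of $C_q$ under $a\mapsto a(x,x)$. Their monomials of degrees $1,\dots,r$ then lie in the image of $C_{qr}$. This image has dimension at most $g_C(qr)$, because $C_{qr}$ is free and the map kills $\partial C_{qr}$. Therefore
$$\operatorname{trdeg}_kF\le\operatorname{GKdim}C. \tag{5}$$

*Step 2: traces.* Put $F_0=F\cap L$. We claim that, after a translation of the variables,
$$\operatorname{tr}A_0\subseteq F_0[x],\qquad \operatorname{trdeg}_kF_0+\varepsilon\le\operatorname{trdeg}_kF. \tag{6}$$
If $\varepsilon=0$, then $F_0=F$ and this follows from (F5). Suppose $\varepsilon=1$.

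Fix $\alpha\in k$. By (4), we can choose $u\in A_\alpha$ and $v\in A_{-\alpha}$ such that $\xi=\operatorname{tr}(u\,\tau_\alpha(v))$ is nonzero, and then $\xi\in F$. For $z\in Z$ we have $zv\in A_{-\alpha}$, so
$$\tau_\alpha(z)\,\xi=\operatorname{tr}(u\,\tau_\alpha(zv))\in F.$$
Thus $\tau_\alpha(z)\in F$, and $F$ is stable under every $\tau_\alpha$.

The derivative of a polynomial is a $k$-linear combination of its shifts. Hence the ring $H=F\cap L[x]$ is stable under $d/dx$. It contains $\operatorname{tr}A_0$, whose $L$-span is the nonzero ideal $\operatorname{tr}(M_n(L[x])Q(x))$ of $L[x]$. So $H$ contains a nonconstant polynomial.

Differentiating, we find $c,c'\in L$ with $c\ne0$ and $cx+c',\,c\in H$. Hence $x+e\in H$, where $e=c'/c$. The automorphism $a(x,y)\mapsto a(x-e,y-e)$ of $\operatorname{Cend}_n(L)$ preserves density. After applying it, we may assume that $x\in H$.

For $h\in H$, Taylor's formula now gives
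$$h(0)=\sum_j\frac{(-x)^j}{j!}h^{(j)}(x)\in F\cap L=F_0.$$
The same applies to the derivatives of $h$, so $H=F_0[x]$. As $x\in F$ is transcendental over $F_0$, both parts of (6) follow.

*Step 3: a lower bound on growth.* We have $C\subseteq\operatorname{Cend}_n(B)$ for a finitely generated $F_0$-subalgebra $B\subseteq L$. By the Nullstellensatz, there is an $F_0$-homomorphism $\theta:B\to\overline{F_0}$. It induces a homomorphism $C\to\operatorname{Cend}_n(\overline{F_0})$, which we show is injective.

Let $a$ lie in its kernel. For $b\in C$ and $\alpha\in k$, consider
$$\operatorname{tr}\big((a_\alpha b)(x,x)\big)=\operatorname{tr}\big(a(x,x+\alpha)\,b(x+\alpha,x)\big).$$
This polynomial is killed by $\theta$, and it lies in $F_0[x]$ by (6). So it is zero. The matrices $b(x+\alpha,x)$ span $M_n(\Omega)$ by (4). Therefore $a(x,x+\alpha)=0$ for all $\alpha\in k$, and $a=0$.

By $(*)$ and the minimality of $d$, we get $d\le\operatorname{trdeg}_kF_0$. Together with (5) and (6), this gives $d+\varepsilon\le\operatorname{GKdim}C$.

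*Step 4: an upper bound on growth.* Write the generators of $C$ as polynomials in $\partial$ and $x$. Let $q$ bound their degrees in $x$, taking $q=0$ when $\varepsilon=0$. Let $B_1\subseteq L$ be the $k$-span of $1$ and all entries of their coefficient matrices. The product formula gives
$$C_r\subseteq\sum_{j\le qr}x^jM_n(B_1^r)[\partial].$$
Hence $g_C(r)\le n^2(qr+1)\dim_k B_1^r=O(r^{d+\varepsilon})$. We conclude that
$$\operatorname{GKdim}C=d+\varepsilon.$$
If $\varepsilon=1$, this is case 2 of the theorem.

*Step 5: the case $\varepsilon=0$.* Here $C\subseteq M_n(L)[\partial]$, $A_\alpha=\{a(-\alpha):a\in C\}$ and $M_n(L)=L\otimes_FD$. We first show that $C\subseteq D[\partial]$.

By (4), $FA_\alpha$ is a nonzero $D$-subbimodule of $L\otimes_FD$. Since $D\otimes_FD^{\mathrm{op}}=\operatorname{End}_FD$, it equals $L_\alpha\otimes_FD$ for a nonzero $F$-subspace $L_\alpha\subseteq L$. We have $L_0=F$ and $L_\alpha L_\beta\subseteq L_{\alpha+\beta}$. Taking $\beta=-\alpha$ shows that $\dim_FL_\alpha=1$.

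Fix $\alpha$. Choose $a\in C$ such that $f(s)=\operatorname{tr}a(-s)\in L[s]$ satisfies $f(\alpha)\ne0$. We have $f(\beta)\in L_\beta$ for every $\beta\in k$. So the rational function
$$h(s)=\frac{f(\alpha)f(s)}{f(\alpha+s)}$$
takes values in $F$ at all but finitely many $s\in k$.

It follows that $h\in F(s)$. To see this, write $h=p_1/p_2$ with $p_1,p_2\in L[s]$ and $p_2$ monic. Apply an $F$-linear projection $\ell:L\to F$ to the coefficients. Then $\ell(p_2)\ne0$, and $\ell(p_1)=h\,\ell(p_2)$ at infinitely many points, hence identically.

Consequently $f(\alpha)=h(\infty)\in F$, so $L_\alpha=F$. This holds for all $\alpha$, and therefore $C\subseteq D[\partial]$.

Now $L\otimes_FFC=LC=L\otimes_FD[\partial]$, so $FC=D[\partial]$. Also $ZC\subseteq C$, since $a_{(0)}c=a(0)c$. Clearing denominators in $1\in FC$ shows that $C$ contains a nonzero constant.

Let $A\subseteq D$ be the span of the coefficients of the elements of $C$. It is a finitely generated PI algebra, and it is prime by (F5). By Lemma 5, $I=C\cap A$ is a nonzero ideal of $A$, and $\operatorname{Cur}I\subseteq C\subseteq\operatorname{Cur}A$.

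Finally, $Z\subseteq A\subseteq M_n(k[B_1])$, and $\operatorname{trdeg}_kF=d$ by Step 3. Hence $\operatorname{GKdim}A=d$. This is case 1. ∎

**Proof of Corollary D.** Theorem A gives (i)⇒(ii). The algebras in (iii) have at most linear growth, so (iii)⇒(i).

Assume (ii). By Proposition 4, $C\subseteq\operatorname{Cend}_n(B)$ for a finitely generated commutative $k$-domain $B$. By the Nullstellensatz, some homomorphism $B\to k$ induces a nonzero map $C\to\operatorname{Cend}_n$. This map is injective because $C$ is simple. Now (F7) gives (iii). ∎

## 6. Proof of Theorem C

Recall that the left and right annihilators of an ideal in a semiprime algebra coincide.

**(a)** By Theorems A and B, $C$ is PI and has a largest nilpotent ideal. Factor it out, and write $0=P_1\cap\dots\cap P_m$ as an irredundant intersection of prime ideals. Then $C$ is a subdirect product of the prime algebras $C^{(i)}=C/P_i$.

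Apply Theorem B to $C^{(i)}$. Its GK dimension is an integer less than $2$. In case 2 this forces $L=k$, so $C^{(i)}\cong\operatorname{Cend}_{n_i,Q_i}$. In case 1 we have $C^{(i)}\subseteq\operatorname{Cur}A_i$, where $A_i$ is prime of GK dimension at most $1$ and $C^{(i)}\cap A_i\ne0$.

Regard $C$ as a subalgebra of $\bigoplus_i C^{(i)}$. Then $J_i=C\cap C^{(i)}=\bigcap_{j\ne i}P_j$ is a nonzero ideal of $C^{(i)}$. If $C^{(i)}$ falls under case 2, it is simple, so it is contained in $C$. Thus $C$ is the direct sum of these factors and of its projection $C'$ to the remaining factors.

Let $A\subseteq\bigoplus A_i$ be the span of the coefficients of the elements of $C'$. It is finitely generated. It is a subdirect product of the $A_i$, so it is semiprime of GK dimension at most $1$.

By Lemma 5, $I=C'\cap A$ is an ideal of $A$, and it contains the nonzero ideal $J_i\cap A_i$ of each $A_i$. Hence $I$ has zero annihilator. By (F6), it has finite codimension. So $C'$ is almost current.

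**(b)** Let $C'\subseteq\operatorname{Cur}A$ be almost current, with $I=C'\cap A$. We first check that $I$ is a finitely generated algebra.

Choose a finite-dimensional generating subspace $E$ of $A$ with $E+I=A$. Put $G=I\cap(E+E^2)$, so that $E^2\subseteq E+G$. Let $I_0\subseteq I$ be the subalgebra generated by $G+EG+GE+EGE$. The inclusion $E^2\subseteq E+G$ shows that $I_0$ is an ideal of $A$, and then that $E+I_0=A$. Hence $I=I_0+(I\cap E)=I_0$.

The module $C'/\operatorname{Cur}I\subseteq(A/I)[\partial]$ is finitely generated over $k[\partial]$. So $C'$ is a finitely generated conformal algebra, and $\operatorname{GKdim}C'\le\operatorname{GKdim}A\le1$.

By Lemma 5, every nonzero ideal of $C'$ contains a nonzero ideal of $A$. Hence $C'$ is semiprime, and it is prime if $A$ is prime. Conversely, a prime algebra has the stated form by the proof of (a) with $m=1$.

**(c)** By (F4), $A$ embeds in $M_m(B)$ for some $m$ and some finitely generated commutative $k$-domain $B$. Specializing $B\to k$ as in Corollary D shows that every simple subalgebra of $\operatorname{Cur}A$ embeds in $\operatorname{Cur}_m$. In particular, it has finite rank.

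Let $J$ be an ideal of the direct sum in (a) that is simple as an algebra. Since $J=J^2$, it is the sum of its intersections with the summands, so it lies in one summand. Thus the summands $\operatorname{Cend}_{n_i,Q_i}$ are exactly the simple ideals of infinite rank. The summand $C'$ is the annihilator of their sum. This proves uniqueness.

Now let $\varphi:C'\to C''$ be an isomorphism of almost current algebras. Put $I=C'\cap A$ and $I'=C''\cap A'$. For $u\in I$, write $\tilde u=\varphi(u)\in A'[\partial]$. We show that $\tilde u$ is constant.

For $u,v\in I$ we have $u_\lambda v=uv$. Hence $\tilde u(s_1)\tilde v(s_2)=\widetilde{uv}(s_1+s_2)$, and
$$\tilde u(s_1)\,\tilde v(s_2)\,\tilde u(s_3)=\widetilde{uvu}(s_1+s_2+s_3).$$
Suppose $\tilde u$ has degree $l\ge1$ and leading coefficient $c$. Comparing degrees in $s_1$ gives $\deg\widetilde{uvu}\le l$. The coefficient of $s_1^ls_3^l$ then gives $c\,\tilde v(s_2)\,c=0$.

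Thus $cHc=0$, where $H$ is the ideal of $A'$ spanned by the coefficients of the elements of $\varphi(\operatorname{Cur}I)$. Since $A'$ is semiprime, $cH=0$. So $I'c\subseteq C''$ annihilates $\varphi(\operatorname{Cur}I)$ on the left. But $\operatorname{Cur}I$ has zero left annihilator in $C'$. Hence $I'c=0$, and $c=0$, a contradiction.

Therefore $\varphi(I)\subseteq I'$, and by symmetry $\varphi(I)=I'$.

For $a\in A$ there is at most one $\psi(a)\in A'$ such that
$$\psi(a)\varphi(u)=\varphi(au)\qquad\text{for all }u\in I, \tag{7}$$
because $I'$ has zero annihilator. Suppose $a=b(\alpha)$, with $b\in C'$ and $\alpha\in k$. Applying $\varphi$ to $b_{-\alpha}u=b(\alpha)u$ shows that $\psi(a)=\varphi(b)(\alpha)$ satisfies (7).

Such elements span $A$, so $\psi$ is defined on all of $A$. By (7), it is an algebra homomorphism. The same construction for $\varphi^{-1}$ gives its inverse. Finally, $\varphi(b)(\alpha)=\psi(b(\alpha))$ for all $\alpha$, so $\varphi$ is induced by $\psi$. ∎

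## 7. Sharpness

1. **The bound $2$ is optimal.** The current algebra over the first Weyl algebra is finitely generated, simple and unital, and has quadratic growth. It is not PI.

2. **The nilpotent kernel in Proposition 4 cannot be removed.** Kolesnikov [K3] constructs a finitely generated torsion-free conformal algebra of linear growth that embeds in no conformal algebra with a two-sided unit. It is PI by Theorem A, but it embeds in no $\operatorname{Cend}_n(L)$.

3. **Almost current algebras are needed.** Take $A=sk[s]$ and
$$C'=k[\partial]\,\partial s+\operatorname{Cur}(s^2k[s])\subseteq\operatorname{Cur}A.$$
This algebra is finitely generated and prime, of GK dimension $1$. It is not simple, and its positive grading by powers of $s$ shows that it has no nonzero idempotent. So none of the classifications in [R1, R2, Z, K2] applies to it. Since $C'\ne\operatorname{Cur}A$, Theorem C(c) shows that it is not isomorphic to a current algebra.
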